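\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\sv}{\mathsf v}
\newcommand{\bk}{\mathbf k}
\newcommand{\bq}{\mathbf q}
\newcommand{\be}{\mathbf e}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The stability diagram of capillary-gravity waves]{The stability diagram of small capillary-gravity waves and its exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide the spectral stability of small periodic capillary-gravity waves in finite depth for almost every Bond number and wave number. This proves, up to a null set, the stability diagram that Hur and Yang obtained by evaluating indices numerically. An exceptional set is unavoidable: inside their unstable region we find a curve of spectrally stable waves, along which a third resonant mode suppresses the instability.

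We also treat Wilton ripples of order two. The family that travels more slowly than the linear wave is spectrally stable if and only if the product of wave number and depth is at least $\kappa_*\approx1.66276$. The faster family is unstable, except possibly for a discrete set of depths. The proofs use a scalar self-adjoint pencil and need no computer assistance.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns small periodic waves traveling on a two-dimensional layer of ideal fluid under gravity and surface tension. In units where the depth and the gravitational acceleration equal one, the potential $\phi$ and the elevation $\eta$ obey
\begin{equation}\label{ww}
\begin{aligned}
&\Delta\phi=0\ \text{ for }0<y<1+\eta,&&\phi_y=0\ \text{ at }y=0,\\
&\eta_t+\eta_x\phi_x=\phi_y,&&\phi_t+\tfrac12|\nabla\phi|^2+\eta-\frac{\beta\eta_{xx}}{(1+\eta_x^2)^{3/2}}=\text{const}\ \text{ at }y=1+\eta,
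\end{aligned}
\end{equation}
where $\beta>0$ is the Bond number. Linear waves have frequency
\[
\omega(k)=\sqrt{(1+\beta k^2)k\tanh k}.
\]
Fix a wave number $\kappa>0$. If $\omega(n\kappa)\ne n\omega(\kappa)$ for all integers $n\ge2$, a single family of small \emph{unimodal} waves bifurcates from rest. The equality for $n=2$ holds when
\[
\beta=\beta_W(\kappa):=\frac{\tanh^2\kappa}{\kappa^2(3-\tanh^2\kappa)},
\]
and there are then two families of \emph{Wilton ripples of order two} \cite{RS,J89}. We call them \emph{slow} and \emph{fast} according as their speed is below or above $\omega(\kappa)/\kappa$.

The modulational stability of unimodal waves was determined formally by Djordjevic and Redekopp \cite{DR} and rigorously in \cite{HY,SW,HM}; see \cite{HW} for infinite depth. Away from the origin of the spectral plane, instability requires a collision of eigenvalues of opposite Krein signature \cite{MS}. Sun and Wahl\'en \cite{SW} proved that none occurs when $\omega(\kappa)\ge\kappa$, so that the modulational index decides stability there.

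Hur and Yang \cite{HY} listed the collisions for the other parameters and attached an index to those of orders one and two. The indices are too long to print, and their signs were found in floating-point arithmetic. The outcome \cite[Figure 2]{HY} is a single stable region, outside of which the computations indicate instability. The unstable part contains the whole region, called $S_1$ there, in which $\omega'(\kappa)<\omega(\kappa)/\kappa$.

Less is known for Wilton ripples. Amplitude equations were studied in \cite{J92}, and \cite{HY} gives indices for nonzero resonances and a conditional modulational criterion. In infinite depth, Hsiao, Maspero, Pasquali and Sun \cite{HMPS} recently proved that the fast ripples are unstable. For slow ripples of amplitude $\eps$ they showed that the six small eigenvalues are imaginary when the Floquet exponent lies in $[\eps^2,2\eps^2]$. To our knowledge, no Wilton ripple has been proved spectrally stable.

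Our aim is to replace the numerical evaluations by proofs, and to find out whether the diagram holds at every point. It does not.

\subsection*{Overview of the analysis}
Eliminating the potential turns the spectral problem into a scalar self-adjoint pencil (Section~\ref{s:spec}). Its matrix elements are the three- and four-wave coefficients of the Lagrangian (Section~\ref{s:waves}), which are short enough to estimate by hand. That resonant interactions govern the instabilities is an old idea \cite{Ha,Z}. Section~\ref{s:res} determines which resonances occur, and which occur together. After a rescaling the pencil is analytic at zero Floquet exponent, and this gives a brief treatment of the origin, including two degenerate cases (Section~\ref{s:mod}). Sections~\ref{s:uni} and~\ref{s:wil} contain the main theorems. For the ripples we count eigenvalues through changes in the Morse index of the pencil, which covers all relative sizes of amplitude and Floquet exponent.

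\subsection*{Summary of the main results}
Let
\[
\beta_\triangle(\kappa)=\sup\{\beta:\ \omega(k)+\omega(\kappa-k)>\omega(\kappa)\text{ for some }k\in(0,\kappa)\}.
\]
We shall see that $\beta_W<\beta_\triangle\le1/3$. Let $\Gamma$ be the set of $(\beta,\kappa)$ with $\beta>\beta_W(\kappa)$ and $\omega''(\kappa)\le0$ for which some $k\in(0,\kappa)$ satisfies both
\begin{equation}\label{Gamma}
\omega(k)+\omega(2\kappa-k)=2\omega(\kappa)\qquad\text{and}\qquad\omega(k)+\omega(\kappa)=\omega(k+\kappa).
\end{equation}
Let $A_0$ be the classical modulational coefficient, written out in \eqref{A0}. Table~\ref{tab} lists what we prove. Here and below, ``stable'' and ``unstable'' refer to the whole spectrum and to all sufficiently small nonzero amplitudes.

\begin{table}[ht]
\begin{tabular}{llll}
\hline
Waves&Parameters&Conclusion&Theorem\\\hline
unimodal&$\beta>\beta_\triangle$&stable if $A_0<0$, unstable if $A_0>0$&\ref{t:diag}(i)\\
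&$\beta_W<\beta<\beta_\triangle$, off $\Gamma$&unstable&\ref{t:diag}(ii)\\
&on $\Gamma$, $\omega''(\kappa)\ne0$&stable&\ref{t:curve}\\
&$\beta<\beta_W$&unstable off a null set&\ref{t:diag}(iii)\\
slow ripples&$\beta=\beta_W$&stable if and only if $\kappa\ge\kappa_*$&\ref{t:wil}(i)\\
fast ripples&$\beta=\beta_W$&unstable off a discrete subset of $(0,\pi/2)$&\ref{t:wil}(ii)\\\hline
\end{tabular}
\medskip
\caption{The results. The number $\kappa_*$ is defined by $\omega'(2\kappa)=1$ on $\beta=\beta_W$.}\label{tab}
\end{table}

The first row is essentially contained in \cite{SW,HY}, and is reproved because it takes only a few lines. The other rows are the contribution of this paper. The set $\Gamma$ is null, lies in $S_1$, and contains an arc $\beta=\frac13-\frac{19}{243}\kappa^2+O(\kappa^4)$. Thus the diagram of \cite{HY} is true almost everywhere but not everywhere. No theorem of \cite{HY} is contradicted, since the relevant criterion there assumes that no third mode is resonant.

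We do not decide the curve $\beta=\beta_\triangle$, the case $A_0=0$ of the first row, the points of $\Gamma$ where $\omega''(\kappa)=0$, or the two exceptional sets in the table. Ripples of order three or more are not considered.

\section{Steady periodic waves}\label{s:waves}

Rescale space and time so that the carrier has wave number and frequency one. The depth becomes $\kappa$, and the gravity $g$ and surface tension $b$ satisfy
\[
g+b=T:=\coth\kappa,\qquad b=\beta\kappa^2g.
\]
We use the notation
\begin{gather*}
G(k)=k\tanh\kappa k,\qquad C(k)=k\coth\kappa k,\qquad \Omega(k)=\sqrt{(g+bk^2)G(k)}=\omega(\kappa k)/\omega(\kappa),\\
P(k,w)=g+bk^2-w^2/G(k),\qquad S(k)=\Omega(k)-k,\qquad F(q)=S(1+q)+S(1-q),\\
c_0=\Omega'(0^+)=\sqrt{g\kappa},\qquad c_1=\Omega'(1),\qquad c_2=\Omega'(2),\qquad T_2=2\coth2\kappa=T+1/T.
\end{gather*}
The function $\Omega$ is even, and increasing on $[0,\infty)$. The numbers $P(2,2)=3b-1/T$, $S(2)$ and $\beta-\beta_W$ have the same sign.

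\subsection{Interaction coefficients}
Let $\psi$ be the trace of $\phi$ and $\cG(\eta)$ the Dirichlet--Neumann operator. The equations come from the action with density \cite{Z}
\[
\psi\eta_t-\tfrac12\psi\,\cG(\eta)\psi-\tfrac g2\eta^2-b\sqrt{1+\eta_x^2}.
\]
Eliminating $\psi$ replaces the first two terms by $\frac12\eta_t\cG(\eta)^{-1}\eta_t$. With $D=-i\partial_x$ and $G=G(D)$, one has \cite{CS}
\[
\cG(\eta)=G+(D\eta D-G\eta G)-\tfrac12(D^2\eta^2G+G\eta^2D^2-2G\eta G\eta G)+\cdots.
\]
Invert this series, use $2\eta D\eta=D\eta^2+\eta^2D$, and put $u=\partial_xG^{-1}\eta_t$. The quadratic part of the reduced action has symbol $-P$, and its cubic and quartic densities are
\[
\tfrac12\eta(\eta_t^2-u^2),\qquad \tfrac12\eta u\,C(D)(\eta u)-\tfrac12\eta^2u\,\eta_{xt}+\tfrac b8\eta_x^4 .
\]
Take waves $e^{i(k_jx-w_jt)}$ whose vectors $\bk_j=(k_j,w_j)$ sum to zero, and let $u_j=w_j\coth\kappa k_j$. The third variation on three such waves is $-W$, where
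\[
W(\bk_1,\bk_2)=\sum_{1\le i<j\le3}(u_iu_j+w_iw_j).
\]
If $k_1,k_2,w_1,w_2>0$, then $u_j>|w_j|$ for all three $j$, so
\begin{equation}\label{Wpos}
W(\bk_1,\bk_2)\ge2w_1w_2>0.
\end{equation}
The fourth variation is $\sum C(k_i+k_j)(u_i+u_j)(u_l+u_m)-\sum_{i\ne j}u_ik_jw_j+3bk_1k_2k_3k_4$, the first sum being over the three pairings. Let $\be=(1,1)$, $\bq=(q,w)$ and $\bk_\pm=(k_\pm,w_\pm)=\be\pm\bq$. On $\be,\be,-\bk_+,-\bk_-$ the fourth variation equals
\begin{equation}\label{V}
\begin{split}
V={}&2T^2(u_++u_-)+2C(q)(T+u_+)(T+u_-)-6T-4Tqw\\
&-u_+k_-w_--u_-k_+w_++3bk_+k_- .
\end{split}
\end{equation}
We set $W_1=W(\be,\be)=3T^2-1$ and
\begin{equation}\label{A}
A(q,w)=V+\frac{W_1W(\bk_+,\bk_-)}{P(2,2)}+\frac{2W(\be,\bq)W(\bk_-,\bq)}{P(q,w)}.
\end{equation}
If $c_1\ne c_0$, then $A(q,c_1q)$ tends, as $q\to0$, to
\begin{equation}\label{A0}
A_0=4T^3-8T+3b+\frac{8T^2}\kappa+\frac{(3T^2-1)^2}{3b-1/T}+\frac{2W_0^2}{g-c_1^2/\kappa},\qquad W_0=T^2-1+\frac{2Tc_1}\kappa .
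\end{equation}

\subsection{Unimodal waves and Wilton ripples}
We take $\eta=\sum\hat\eta_ne^{inx}$ even with mean zero, take $\psi$ odd, and write $U$ for the wave speed. The existence of the following families is classical \cite{RS,J89}; see also \cite[Section 2]{HY}.

Unimodal waves depend analytically on $\eps=\hat\eta_1$ and on $\beta$, in every Sobolev space, and
\begin{equation}\label{stokes}
\eta=2\eps\cos x-\frac{W_1}{P(2,2)}\eps^2\cos2x+O(\eps^3),\qquad U=1+O(\eps^2).
\end{equation}

For $\beta=\beta_W$ put $U=1-\delta$. To leading order the bifurcation equations are $2T\delta\hat\eta_1+W_1\hat\eta_1\hat\eta_2=0$ and $2T_2\delta\hat\eta_2+\frac12W_1\hat\eta_1^2=0$. Their solutions with $\hat\eta_1\neq0$ are nondegenerate. Up to a shift by half a period, the ripples therefore form one curve, analytic in $\delta$, with
\begin{equation}\label{ripple}
W_1\hat\eta_1=2\sqrt{2TT_2}\,\delta+O(\delta^2),\qquad W_1\hat\eta_2=-2T\delta+O(\delta^2),
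\end{equation}
and with higher harmonics $O(\delta^2)$. Slow ripples have $\delta>0$ and fast ripples $\delta<0$. In statements that cover both kinds of waves, $\eps$ stands for $\delta$ in the case of ripples.

\section{Formulation of the spectral stability problem}\label{s:spec}

\subsection{Linearized equations and the pencil}
Let $(U-\sv,B)$ be the fluid velocity on the steady surface; $\sv$ is even and $B$ is odd. Let $\zeta$ be the variation of $\eta$ and $\varphi+B\zeta$ that of $\psi$. In the moving frame the linearized equations read \cite{SW,HM}
\[
\zeta_t=(\sv\zeta)_x+\cG(\eta)\varphi,\qquad\varphi_t=\sv\varphi_x-\cK\zeta,\qquad \cK=g-\sv B_x-b\,\partial_x(1+\eta_x^2)^{-3/2}\partial_x .
\]
We seek solutions $e^{i\xi x-ist}(\zeta,\varphi)(x)$ with $\xi$ real and $\zeta,\varphi$ of period $2\pi$. From now on $D=\xi-i\partial_x$, and a subscript $\xi$ denotes conjugation by $e^{i\xi x}$. The resulting operator on $H^1\times H^{1/2}$, with domain $H^{5/2}\times H^2$, has compact resolvent and is analytic in $(\xi,\eps)$. We refer to the admissible numbers $s$ as eigenvalues.

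\begin{definition}
The wave is \emph{spectrally stable} if all eigenvalues $s$ are real for every $\xi\in\R$, and \emph{unstable} otherwise.
\end{definition}

Eigenvalues are continuous in $\xi$, so it suffices to consider $\xi\notin\Z$. By Dirichlet's principle the forms of $\cG_\xi$ and $G(D)$ are comparable, uniformly in $\xi$ and small $\eps$. Hence $\varphi=-i\cG_\xi^{-1}(s+D\sv)\zeta$, and the problem becomes $\cP\zeta=0$, where
\[
\cP=\cK_\xi-(s+\sv D)\cG_\xi^{-1}(s+D\sv):H^2\to L^2 .
\]
For real $s$ this operator is self-adjoint and bounded below, has compact resolvent, and has a real matrix in the basis $e_n=e^{inx}$. The reflection $x\mapsto-x$ changes $(\xi,s)$ into $(-\xi,-s)$.

At $\eps=0$ the matrix is diagonal with entries $P(k_n,w_n)$, where $k_n=n+\xi$ and $w_n=s+k_n$. We call the mode $n$ \emph{resonant} if its entry vanishes. Then $s=S(k_n)$ if $w_n>0$, and $s=-S(-k_n)$ if $w_n<0$.

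\begin{definition}
A \emph{mixed resonance of order} $N\in\Z$ is a real solution $k$ of
\begin{equation}\label{mixed}
S(k)+S(N-k)=0.
\end{equation}
It is located at $(\xi,s)=(k\bmod1,S(k))$, where the wave numbers $k$ and $k-N$ are resonant with frequencies of opposite sign. It is \emph{trivial} if this point is $(0,0)$.
\end{definition}

The next lemma is a uniform version of the Krein signature test; compare \cite{MS,SW}.

\begin{lemma}[Localization]\label{l:loc}
Let $\eps_j\to0$ and $\beta_j\to\beta>0$, and let $s_j$ be nonreal eigenvalues with $0<|\xi_j|\le\frac12$. Then a subsequence of $(\xi_j,s_j)$ converges to $(0,0)$ or to the location of a mixed resonance.
\end{lemma}

\begin{proof}
The equation $\langle\cP\zeta,\zeta\rangle=0$ is a real quadratic in $s$, with roots $s_j$ and $\bar s_j$. Thus
\[
|s_j|^2\langle\cG_\xi^{-1}\zeta,\zeta\rangle=\langle\cG_\xi^{-1}D\sv\zeta,D\sv\zeta\rangle-\langle\cK_\xi\zeta,\zeta\rangle\le C_1\|\zeta\|_{H^{1/2}}^2-\tfrac b2\|\zeta\|_{H^1}^2\le C_2\|\zeta\|^2_{H^{-1/2}},
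\]
and $s_j$ is bounded. Along a subsequence, $(\xi_j,s_j)\to(\xi,s)$ and the normalized eigenvectors converge to an eigenvector for $\eps=0$. The system is Hamiltonian and $s_j\notin\R$, so $\operatorname{Im}\langle\zeta,\varphi\rangle=0$ for each $j$, and also in the limit. If $(\xi,s)\ne(0,0)$, this says that $\sum w_n|\hat\zeta_n|^2/G(k_n)=0$, the sum being over resonant modes. Both signs of $w_n$ must occur.
\end{proof}

\subsection{Reduction to finitely many modes}
Let $\mathcal N$ be a finite set containing the modes that are resonant at some point. Near that point the compression of $\cP$ to the other modes is invertible. Its Schur complement $M=(M_{mn})_{m,n\in\mathcal N}$ will be called the \emph{reduction to} $\mathcal N$. It is analytic, is real symmetric for real arguments, and is singular exactly at eigenvalues.

\begin{lemma}[Couplings]\label{l:coup}
Modulo $O(\eps^2)$, we have $M_{nn}=P(k_n,s+Uk_n)$, and $M_{n+j,n}=\hat\eta_jW(j\be,(k_n,w_n))$ for $j\neq0$. For a unimodal wave and $\mathcal N=\{\pm1\}$,
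\[
M_{1,-1}=-\tfrac12A(\xi,s+\xi)\,\eps^2+O(\eps^3).
\]
\end{lemma}

\begin{proof}
The action is quadratic in $\psi$, so eliminating $\psi$ commutes with taking the second variation. The passage to $\varphi$ is triangular and does not affect the elimination. Hence $-\cP$ is the second variation of the reduced action at the wave. The cubic density gives the first claim, since the Schur correction is $O(\eps^2)$. For a unimodal wave,
\[
\cP_{1,-1}=\hat\eta_2W(\bk_+,\bk_-)-\tfrac12\eps^2V+O(\eps^3),\qquad \bq=(\xi,s+\xi).
\]
At order $\eps^2$ only the mode $0$ contributes to the Schur correction of this entry, and it gives $-\eps^2W(\be,\bq)W(\bk_-,\bq)/P(q,w)$. Now use \eqref{stokes} and \eqref{A}.
\end{proof}

\begin{lemma}[Instability test]\label{l:test}
\textup{(a)} Let $m_+$, $m_-$ and $r$ be real functions on an interval, with $m_+$ strictly decreasing and $m_-$ strictly increasing. If $m_+$ and $m_-$ vanish at a common point where $r\ne0$, then $m_+m_--r^2$ has no zero on the interval.

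\textup{(b)} Suppose that the left side of \eqref{mixed} changes sign at some $k\notin\Z$, and that no third mode is resonant there. Suppose that the off-diagonal entry of the reduction to the two modes is $\eps^m\tilde r$, with $\tilde r$ analytic and nonzero at the resonance. Then the waves are unstable.
\end{lemma}

\begin{proof}
In (a) the function is negative. In (b), the diagonal entries are strictly monotone in $s$ in opposite directions, and their zeros are $S(k')+O(\eps)$ and $-S(N-k')+O(\eps)$, where $k'\equiv\xi$ is near $k$. By the change of sign, these zeros coincide for some $\xi$ that tends to the resonant value as $\eps\to0$. By Rouch\'e's theorem $\det M$ has two zeros near $S(k)$, and by (a) they are not real.
\end{proof}

\subsection{Small Floquet exponents}
Near the origin we substitute $s=(c-1)\xi$, so that $w_n=n+c\xi$.

\begin{lemma}\label{l:origin}
The pencil extends analytically in $(c,\xi,\eps)$ to $\xi=0$, and there $\cP\eta_x=0$ for every $c$. Consequently the determinant of the reduction to any set $\mathcal N=-\mathcal N$ is $\xi^2$ times an analytic function.
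\end{lemma}

\begin{proof}
Let $\mathcal R_\xi$ be the inverse of the compression of $\cG_\xi$ to functions of mean zero. The Schur complement of $\cG_\xi$ on the constants is analytic and comparable to $\xi^2$. Therefore
\[
\cG_\xi^{-1}=\mathcal R_\xi+\xi^{-2}\langle\cdot,f_\xi\rangle f_\xi,
\]
where $f_\xi$ is an analytic multiple of $1-\mathcal R_\xi\cG_\xi1$. Since $f_0$ is constant, $\chi=\xi^{-1}(s+\sv D)f_\xi$ is analytic, and hence so is $\cP$. As $f_{-\xi}(-x)=f_\xi(x)$, the function $\chi$ is even in $x$ at $\xi=0$, and thus orthogonal to $\eta_x$.

Translation invariance provides the stationary solution $(\zeta,\varphi)=(\eta_x,U-\sv)$. It follows that $\cK\eta_x=\sv D\mathcal R_0D\sv\eta_x$, and so $\cP\eta_x=0$ at $\xi=0$. The determinant therefore vanishes at $\xi=0$, and by reflection it is even in $\xi$.
\end{proof}

Lemma~\ref{l:coup} extends to $\xi=0$ by continuity. The unperturbed entry of the mode $0$ there is $g-c^2/\kappa$, which vanishes at $c=\pm c_0$. At $\xi=\eps=0$ the eigenvalue $s=0$ has algebraic multiplicity four for unimodal waves and six for ripples, the constants contributing two.

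\section{Resonances}\label{s:res}

\begin{lemma}[Shape of $\Omega$]\label{l:shape}
There is $k_m\ge0$, positive exactly when $\beta<1/3$, such that $\Omega(k)/k$ decreases strictly on $(0,k_m)$ and increases strictly on $(k_m,\infty)$. Moreover:
\begin{itemize}
\item[(a)] $\Omega''(k)>0$ for positive $k\ge k_m$. The tangent at any $k>k_m$ lies strictly below the graph of $\Omega$ on $\R\setminus\{k\}$.
\item[(b)] $\Omega''(1)>0$ if $\beta\ge\beta_W$ and $\kappa\ge\pi/2$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $(\Omega/k)^2=(g+bk^2)/C(k)$. By its partial fraction expansion, $C$ is a strictly concave function of $k^2$, and $\kappa C=1+\kappa^2k^2/3+O(k^4)$. This gives the first assertion.

Put $y=\kappa k$, $a=y/\sinh2y$ and $\theta=bk^2/(g+bk^2)$. Then $k\Omega'/\Omega=\frac12+a+\theta$ and
\begin{equation}\label{conv}
k^2\Omega''/\Omega=2\theta-\theta^2-\tfrac14+a(1+2\theta+a-2y\coth2y).
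\end{equation}
The right side increases with $\theta\in[0,1]$. For $k\ge k_m$ we have $\theta\ge\frac12-a$, so \eqref{conv} is at least $\frac12+a-y^2/\sinh^2y$. This is positive because $(\sinh y/y)^2+\tanh y/y>2$, which follows from Lazarevi\'c's inequality $(\sinh y/y)^3>\cosh y$ and the inequality of the means. The function equal to $\Omega$ on $[k_m,\infty)$ and to $k\inf_{k'>0}\Omega(k')/k'$ elsewhere is thus a convex minorant of $\Omega$. This proves (a).

In (b), $\theta\ge\frac13\tanh^2\kappa>0.28$, so $2\theta-\theta^2-\frac14>0.23$. The last term of \eqref{conv} exceeds $-y(2.01y-1.56)/\sinh2y$. This function increases for $y\ge\pi/2$ and is larger than $-0.22$ at $\pi/2$.
\end{proof}

If $k_m\ge1$, then $c_1\le1<c_0$. If $\beta\le\beta_W$ or $\Omega''(1)\le0$, then $k_m>1$.

For $0<k<k'$ the ratio $\omega(k)/\omega(k')$ has negative $\beta$-derivative, while $\omega'(\kappa)=c_1/c_0$ increases strictly with $\beta$. Also $S(k)+S(1-k)=(c_0-c_1)k+O(k^2)$ as $k\downarrow0$. It follows that $\beta_W<\beta_\triangle\le\frac13$, and that
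\begin{equation}\label{tri}
\begin{aligned}
\beta<\beta_\triangle&\ \Longrightarrow\ S(k)+S(1-k)>0\text{ for some }k\in(0,1),\\
\beta>\beta_\triangle&\ \Longrightarrow\ S(k)+S(1-k)<0\text{ for all }k\in(0,1),\text{ and }c_1>c_0 .
\end{aligned}
\end{equation}

\begin{lemma}[Mixed resonances]\label{l:list}
\textup{(a)} If $c_1>c_0$, every nontrivial mixed resonance has $N=1$ and $0<k<1$.

\textup{(b)} If $\beta\ge\beta_W$ and $k_m>1$, every nontrivial mixed resonance has either $N=2$ and $0<|k-1|<1$, or $N=3$ and $1<k<2$. The case $N=3$ does not occur for $\beta=\beta_W$, and occurs for at most one pair $\{k,3-k\}$ otherwise. For such a pair with $k<3-k$, we have $S'(k)<S'(3-k)$.
\end{lemma}

\begin{proof}
Equation \eqref{mixed} reads $\Omega(k)+\Omega(N-k)=N$. So nontrivial solutions have $N\ge1$, and $0<k<1$ if $N=1$. In (a), $k_m<1$, and the tangent at $1$ gives $S(k)+S(N-k)\ge(N-2)(c_1-1)$, strictly unless $k=N-k=1$. As $c_1\ge1$, the claim follows.

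In (b) there is $k_*\in(k_m,2]$ such that $S<0$ on $(1,k_*)$ and $S>0$ outside $\{0\}\cup[1,k_*]$. This settles $N\le2$ and shows that integer solutions are trivial. The tangent at $2$ gives $S(k)+S(N-k)\ge2S(2)+(N-4)S'(2)$, strictly unless $k=N-k=2$. This excludes $N\ge4$.

Let $N=3$ and $k\le3-k$. The signs of $S$ force $1<k\le k_*\le3-k$, which is impossible if $k_*=2$. If $k<\frac32$, then $S'(k)<S'(3-k)$. This follows from convexity if $k\ge k_m$, and otherwise from $S'(k)\le S(k)/k\le0<S'(3-k)$. So all zeros of $S(k)+S(3-k)$ in $(1,\frac32)$ have negative slope, and there is at most one. If $\frac32$ is a zero, then $k_*=\frac32$, and the tangent there excludes all others.
\end{proof}

Two finer facts about resonances of order two are proved in Appendix~\ref{app}.

\begin{lemma}\label{l:unique}
If $\beta>\beta_W$ and $\Omega''(1)<0$, then $F$ has exactly one zero $q$ in $(0,1)$, and $F'(q)>0$.
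\end{lemma}

\begin{lemma}\label{l:kstar}
Let $\beta=\beta_W$. There is $\kappa_*>1.6$ such that $c_0-c_2$ has the sign of $\kappa-\kappa_*$. If $\kappa\ge\kappa_*$, then $F>0$ on $(0,1)$.
\end{lemma}

\section{Modulational instability of unimodal waves}\label{s:mod}

When $c_1\ne c_0$ and $\Omega''(1)\ne0$, the next lemma is the known criterion \cite{DR,HY,SW,HM}. We need the degenerate cases as well.

\begin{lemma}\label{l:mod}
Consider unimodal waves.
\begin{itemize}
\item[(a)] If $c_1\ne c_0$ and $A_0\Omega''(1)<0$, the four eigenvalues near $0$ are real for all small $\xi$ and $\eps$, locally uniformly in $\beta$.
\item[(b)] If $c_1\ne c_0$ and $A_0F(q)>0$ for small $q>0$, the waves are unstable.
\item[(c)] If $c_1=c_0$, the waves are unstable.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\xi^2\mathcal D(c,\xi,\eps)$ be the determinant of the reduction to $\{0,\pm1\}$. Then
\[
\mathcal D(c,0,0)=-4T^2(c-c_1)^2(g-c^2/\kappa).
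\]
Suppose $c_1\ne c_0$. The simple zeros $\pm c_0$ persist and stay real, and two more zeros lie near $c_1$. There we reduce to $\{\pm1\}$. By Lemma~\ref{l:origin} and reflection,
\[
M_{1,-1}=r=\eps^2\tilde r,\qquad M_{\pm1,\pm1}=r+\xi^2\alpha\pm\xi\varpi,
\]
with $\tilde r,\alpha,\varpi$ analytic. At $\xi=\eps=0$ we have $\varpi=2T(c_1-c)$. If also $c=c_1$, then $\alpha=T\Omega''(1)$ and $\tilde r=-A_0/2$. The equation $\varpi=0$ defines a real function $c=c_*(\xi,\eps)$.

(a) We have $\xi^{-2}\det M=\xi^2\alpha^2+2\alpha r-\varpi^2$. For $\xi\neq0$ this is positive at $c_*$ and negative at a small fixed distance on either side. So $\mathcal D$ has four distinct real zeros, and they account for all four eigenvalues.

(b) For $\eps=0$, the entry $M_{\pm1,\pm1}$ has the sign of $\Omega(1\pm\xi)-1\mp c\xi$. At $c=c_*$ the two entries agree, so their common value has the sign of $F(\xi)$. Fix a small $\xi_1>0$ and take $\eps\ne0$ small. The common value then has the sign of $-A_0$ at $\xi=0$ and that of $F$ at $\xi_1$. It vanishes at some $\xi\in(0,\xi_1)$, and there $\eps^2=O(\xi^2)$. Hence $\partial_cM_{\pm1,\pm1}=\mp2T\xi+O(\xi^2)$. By Lemma~\ref{l:test}(a), the two zeros near $c_1$ are not real.

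(c) Here $k_m<1$, so $\Omega''(1)>0$. Write the reduction to $\{0,\pm1\}$ in the basis $e_0,(e_1\pm e_{-1})/\sqrt2$, divide its last row and column by $\xi$, and set $\xi=0$. With $y=c-c_0$, the result is the symmetric matrix
\[
\begin{pmatrix}
-2c_0y/\kappa+O(y^2+\eps^2)&\sqrt2W_0\eps+O(|\eps y|+\eps^2)&O(\eps)\\
*&O(\eps^2)&-2Ty+O(\eps^2)\\
*&*&T\Omega''(1)+O(|y|+\eps^2)
\end{pmatrix}.
\]
For $y=|\eps|^{2/3}z$ we get $\eps^{-2}\mathcal D(c,0,\eps)\to8T^2c_0z^3/\kappa-2TW_0^2\Omega''(1)$. This cubic has two nonreal zeros. They persist for small $\eps\ne0$, and then for small $\xi\ne0$.
\end{proof}

\section{Spectral stability and instability of unimodal waves}\label{s:uni}

\subsection{The diagram}

\begin{lemma}[Sign of the four-wave coefficient]\label{l:sign}
Let $\beta>\beta_W$. If $0<w\le q<1$ and $P(q,w)>0$, then $A(q,w)>0$. If $c_1<c_0$, then $A_0>0$.
\end{lemma}

\begin{proof}
We have $C(q)\ge q$, $u_\pm\ge w_\pm$ and $T\ge1$. In $V-3bk_+k_-$, lower $C(q)$, $u_-$, $u_+$ and $T$ to these bounds, in this order. Each step decreases the expression. This is clear for $C(q)$, and the other three derivatives are at least
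\[
2+2q(2+w)-(1+q)(1+w)>0,\qquad 2-k_-w_->0,\qquad 8+8q-6-4qw>0 .
\]
The final value is $-4(1-q)+4q(1-w)+2w^2(1-q)\ge-4(1-q)$. By \eqref{Wpos}, the last term of \eqref{A} is positive, and $W_1W(\bk_+,\bk_-)\ge4(1-w^2)\ge4(1-q^2)$. Since $3b>P(2,2)>0$,
\[
A>-4(1-q)+(1-q^2)\Big(P(2,2)+\frac4{P(2,2)}\Big)\ge4q(1-q).
\]
In the same way \eqref{A0} gives $A_0>-4+P(2,2)+4/P(2,2)\ge0$.
\end{proof}

\begin{theorem}[The stability diagram]\label{t:diag}
Consider unimodal waves of sufficiently small amplitude.
\begin{itemize}
\item[(i)] If $\beta>\beta_\triangle(\kappa)$, they are stable when $A_0<0$ and unstable when $A_0>0$.
\item[(ii)] If $\beta_W(\kappa)<\beta<\beta_\triangle(\kappa)$ and $(\beta,\kappa)\notin\Gamma$, they are unstable.
\item[(iii)] In the region $0<\beta<\beta_W(\kappa)$, they are unstable outside a locally finite union of zero sets of real-analytic functions, none of which vanishes identically.
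\end{itemize}
\end{theorem}

\begin{proof}
(i) By \eqref{tri} and Lemma~\ref{l:list}(a), there is no nontrivial mixed resonance. Also $k_m<1$, so $\Omega''(1)>0$. Apply Lemmas~\ref{l:loc} and~\ref{l:mod}.

(ii) Suppose first that $c_1>c_0$. The analytic function $S(k)+S(1-k)$ is negative for small $k>0$, so by \eqref{tri} it changes sign in $(0,1)$. A third resonant mode at that point would create a mixed resonance of another order, against Lemma~\ref{l:list}(a). The coupling is of order $\eps$ and is nonzero, by Lemma~\ref{l:coup} and \eqref{Wpos}. So Lemma~\ref{l:test}(b) applies. The case $c_1=c_0$ is Lemma~\ref{l:mod}(c).

Now let $c_1<c_0$, so that $A_0>0$. The function $F$ is analytic on $(-1,1)$, and $F(1)=S(2)>0$. If $F>0$ for small $q>0$, use Lemma~\ref{l:mod}(b). Otherwise $F<0$ for small $q>0$. Then $\Omega''(1)\le0$, $k_m>1$, and $F$ changes sign at some $q\in(0,1)$. The modes $\pm1$ are resonant at $\xi=q$, $s=S(1+q)=-S(1-q)<0$.

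By Lemma~\ref{l:list}(b), a third resonant mode can only be $n=\pm2$. The mode $2$ is excluded since $S(2+q)>0$. Resonance of the mode $-2$ means $S(2-q)=S(1-q)$, which together with $F(q)=0$ is \eqref{Gamma}. So off $\Gamma$ there is no third mode. Finally, $w=s+q=1-\Omega(1-q)$ satisfies $0<w<q<\Omega(q)$. Thus $A(q,w)>0$ by Lemma~\ref{l:sign}, and Lemmas~\ref{l:coup} and~\ref{l:test}(b) give instability.

(iii) We combine analyticity with a limit, as is done for gravity waves in \cite{BCMV}. Here $F(1)<0<F(2)$ and $F'>0$ on $(1,2)$. So $F$ has one zero $q\in(1,2)$, and it is analytic on the connected region in question. Put $w=1-\Omega(q-1)\in(0,1)$. For $n=0$ we have $\Omega(q)>w$, and for $n=-2,-3$ we have $\Omega(q+n)<|w+n|$. These modes are therefore never resonant. By Lemma~\ref{l:test}(b), the waves are unstable unless one of the analytic functions
\begin{equation}\label{exc}
A(q,w),\qquad P(q+n,w+n)\quad(n\ge2\text{ or }n\le-4)
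\end{equation}
vanishes. On a compact set of parameters only finitely many of them have zeros.

To see that none vanishes identically, let $\beta\uparrow\beta_W$. Then $\nu=q-1\to0$, and $P(q+n,w+n)\to P(n+1,n+1)>0$. Moreover $w_-\sim c_0\nu$ and $u_-\to-c_0/\kappa$, so $V$ stays bounded and
\begin{align*}
P(2,2)&\sim-T_2(c_2+c_0)\nu,&W(\bk_+,\bk_-)&\to T_2^2-4-2T_2c_0/\kappa,\\
P(q,w)&\sim2T(c_1+c_0)\nu,&W(\bk_-,\bq)&\to T^2-1-2Tc_0/\kappa .
\end{align*}
As $W(\be,\bq)\to W_1$, we obtain
\[
\frac{\nu A}{W_1}\to\frac{2c_0/\kappa-(T_2-4/T_2)}{c_2+c_0}-\frac{2c_0/\kappa-(T-1/T)}{c_1+c_0}.
\]
As $\kappa\to\infty$, the terms in parentheses are exponentially small, while $c_1\to\frac56$, $c_2\to\frac76$ and $c_0\sim\sqrt{2\kappa/3}$. So the limit is negative for large $\kappa$.
\end{proof}

\subsection{Stable waves at a triple resonance}

\begin{theorem}[A stable curve inside the unstable region]\label{t:curve}
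Let $(\beta_0,\kappa)\in\Gamma$ with $\omega''(\kappa)\neq0$. There are $\eps_0,\theta>0$ such that the unimodal wave is spectrally stable whenever $0<|\eps|<\eps_0$ and $|\beta-\beta_0|\le\theta|\eps|$.

The set $\Gamma$ has measure zero. It contains an analytic arc
\[
\beta=\frac13-\frac{19}{243}\kappa^2+O(\kappa^4),\qquad0<\kappa\ll1,
\]
on which $\omega''(\kappa)<0$.
\end{theorem}

\begin{proof}
At $\beta_0$ we have $\Omega''(1)<0$, so $k_m>1$, $c_1<c_0$ and $A_0>0$. By Lemma~\ref{l:mod}(a), the eigenvalues near the origin are real.

Let $q\in(0,1)$ satisfy $-S(1+q)=S(1-q)=S(2-q)$. This common value is positive, so $1+q<2-q$. By Lemmas~\ref{l:list}(b) and~\ref{l:unique}, the only nontrivial mixed resonances are the pairs $\{1+q,1-q\}$ and $\{1+q,2-q\}$. They are located at $\pm(q,s_0)$, where $s_0=S(1+q)$. By Lemma~\ref{l:loc} and reflection, it remains to study a neighborhood of $(q,s_0)$. The resonant modes there are exactly $1,-1,-2$, since any other would create a further mixed resonance. Their eigenvalue branches have slopes
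\[
v_1=S'(1+q),\qquad v_2=S'(1-q),\qquad v_3=S'(2-q).
\]
Lemmas~\ref{l:unique} and~\ref{l:list}(b) give $v_2<v_1<v_3$.

Write $(\xi-q,\eps)=\varrho(y,e)$ with $y^2+e^2=1$, and $s=s_0+\varrho z$. By Lemma~\ref{l:coup}, the reduction to $\{1,-1,-2\}$ satisfies, for bounded $z$,
\[
\varrho^{-1}M=\begin{pmatrix}-a_1(z-v_1y)&0&0\\0&a_2(z-v_2y)&We\\0&We&a_3(z-v_3y)\end{pmatrix}+O(\varrho+\theta).
\]
Here $a_j>0$, and $W=W(\be,\bk_-)>0$ by \eqref{Wpos}. The determinant of the displayed matrix is
\[
-a_1(z-v_1y)\big[a_2a_3(z-v_2y)(z-v_3y)-W^2e^2\big].
\]
Because $v_2<v_1<v_3$, the bracket is negative at $z=v_1y$. So the cubic has three real zeros, separated uniformly on the circle $y^2+e^2=1$. For small $\varrho$ and $\theta$ they persist as real zeros of $\det M$. By Rouch\'e's theorem $\det M$ has no other zero in a fixed neighborhood of $s_0$. This proves stability.

To find the arc, put $\beta=\frac13-\frac{\vartheta}{45}\kappa^2$. For bounded $k>0$,
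\[
90\kappa^{-4}S(k)=k^5-\vartheta k^3+(\vartheta-1)k+O(\kappa^2),
\]
analytically in $(k,\vartheta,\kappa^2)$. At $\kappa=0$, after removal of nonzero factors, the equations $F(q)=0$ and $S(2-q)=S(1-q)$ become
\begin{equation}\label{kaw}
3\vartheta=10+5q^2,\qquad3\vartheta=15-15q+5q^2 .
\end{equation}
Their only solution is $q=\frac13$, $\vartheta=\frac{95}{27}$. It is nondegenerate, so the implicit function theorem gives the arc. Since $\frac{10}3<\vartheta<5$, we have $S''(1)<0<S(2)$ along it.

Finally, the second equation of \eqref{Gamma} determines $\beta\in(0,\frac13)$ as an analytic function of $(\kappa,q)\in(0,\infty)\times(0,1)$, by the monotonicity noted before \eqref{tri}. Then $F(q)$ is an analytic function of $(\kappa,q)$, and by \eqref{kaw} it is not identically zero. So $\Gamma$ lies in the image of a planar null set under a smooth map.
\end{proof}

In words, the modes $-1$ and $-2$ have the same signature and repel each other. This opens a gap of width comparable to $|\eps|$, and the branch of opposite signature passes through the gap without a collision.

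\begin{corollary}
For almost every $(\beta,\kappa)$, small unimodal waves are stable if $\beta>\beta_\triangle(\kappa)$ and $A_0<0$, and are unstable otherwise. The statement is false with ``every'' in place of ``almost every''.
\end{corollary}

\begin{proof}
The graph of $\beta_\triangle$ and the curves $\omega(n\kappa)=n\omega(\kappa)$ are null. For fixed $\kappa$, the function $A_0$ is analytic on the half-line of $\beta$ where $c_1>c_0$, and is unbounded at its endpoint. So its zeros there form a null set too. Now apply Theorems~\ref{t:diag} and~\ref{t:curve}.
\end{proof}

\section{Spectral stability and instability of Wilton ripples}\label{s:wil}

Let $\beta=\beta_W$. Then $1<k_m<2$, so $c_1<\min(c_0,c_2)$ and $\Omega''(2)>0$. Also $P(n,n)>0$ for $|n|\ge3$.

\subsection{The reduced matrix}
For bounded $c$, reduce $\cP$ to $\{0,\pm1,\pm2\}$. For $j=1,2$, divide the row and the column $\pm j$ by the square root of $(\Omega(j\pm\xi)+j\pm c\xi)/G(j\pm\xi)$. At $\xi=0$ these quantities are $2T$ and $T_2$. Call the resulting matrix $M$. For real $c$ it has the same Morse index as $\cP$. By Lemma~\ref{l:coup} and \eqref{ripple}, modulo $O(|\delta\xi|+\delta^2)$,
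\begin{equation}\label{M5}
M_{\pm j,\pm j}=\Omega(j\pm\xi)-j\mp c\xi+j\delta,\qquad M_{1,-1}=-\delta,\qquad M_{\pm1,\pm2}=2\delta .
\end{equation}
The entries $M_{\pm2,\mp1}$ and $M_{2,-2}$ are $O(\delta^2)$. Also $M_{0n}=O(\delta)$ for $n\ne0$, and $M_{00}=g-c^2/\kappa+O(\xi^2+|\delta|)$. Computing the terms of degree four in $(\xi,\delta)$ and using Lemma~\ref{l:origin}, we find
\begin{equation}\label{det5}
\begin{gathered}
\xi^{-2}\det M=(g-c^2/\kappa)\,Q+O\big((|\xi|+|\delta|)^3\big),\\
Q=(c-c_1)^2(c-c_2)^2\xi^2-4(c-c_1)(3c-c_1-2c_2)\delta^2 .
\end{gathered}
\end{equation}

Suppose that $\xi\ge R|\delta|$ with $R$ large, and that $c$ is near $c_1$. The block $\{0,\pm2\}$ is then invertible, and has index one for real $c$. Eliminating first $0$ and then $\pm2$ leaves a $2\times2$ matrix with entries
\begin{equation}\label{M2}
m_\pm=\Omega(1\pm\xi)-1\mp c\xi+\delta-\frac{4\delta^2}{2\delta\pm(c_2-c)\xi}+O(\delta\xi),\qquad r=-\delta+O(\delta\xi).
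\end{equation}
The errors are analytic in $c$, with bounds independent of $R$. Thus $\partial_cm_\pm=\mp\xi(1+O(R^{-2}+|\delta|))$, and $m_+=m_-$ at a unique real $c_*$ near $c_1$. The common value there is
\begin{equation}\label{mean}
m=\tfrac12F(\xi)+\delta+\frac{8\delta^3}{(c_2-c_*)^2\xi^2-4\delta^2}+O(\delta\xi).
\end{equation}

\begin{lemma}[Six real eigenvalues]\label{l:six}
If $\kappa\ge\kappa_*$, the six eigenvalues near $0$ are real for all small $\xi>0$ and $\delta>0$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{l:kstar} and~\ref{l:shape}(b), $c_2\le c_0$ and $\Omega''(1)>0$. Fix $s_0>0$ so small that exactly six eigenvalues lie in $|s|\le s_0$. For real $s$, let $\mu_1(s)\le\mu_2(s)\le\cdots$ be the eigenvalues of the self-adjoint operator $\cP$. We shall find $-s_0<s_1<s_2<s_3<s_0$ with
\[
\mu_3(\pm s_0)<0,\qquad\mu_2(s_1)>0,\qquad\mu_2(s_2)<0,\qquad\mu_2(s_3)>0 .
\]
Then $\mu_2$ has at least four zeros and $\mu_3$ at least two. The kernels of $\cP$ at real points thus have total dimension at least six, which proves the lemma. Below we choose $R$ large, then $\theta$ small and $\Lambda$ large, and finally $\xi$ and $\delta$ small. Put $h=(c_2-c_1)/2$.

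\emph{The points $\pm s_0$.} For $\lambda>0$, replacing $\cG_\xi^{-1}$ by $(\cG_\xi+\lambda)^{-1}$ increases $\cP$. The new operator is continuous at $\xi=\delta=0$, where its entries are $g+bn^2-(n+s)^2/(G(n)+\lambda)$. For a small fixed $\lambda$ these are negative at $n=0,1,2$ if $s=s_0$, and at $n=0,-1,-2$ if $s=-s_0$.

\emph{The point $s_1$.} If $\xi\ge R\delta$, take $c=c_*$. Since $F(\xi)\ge\frac12\Omega''(1)R\delta\xi$, formulas \eqref{M2} and \eqref{mean} give $m>|r|$. So $M$ is invertible with index one.

If $\xi\le R\delta$, take $c=c_1-\theta$. Then $Q\le-\theta h\delta^2$, so $\det M<0$ and the index is odd. By \eqref{M5}, $M$ is positive definite on the modes $\{0,-1,2\}$. So the index is again one.

\emph{The point $s_2$.} Take $c=c_1+h$. Then $Q=h^4\xi^2+4h^2\delta^2$, so $\det M>0$ and the index is even. It is not zero. Indeed, $M_{11}<0$ if $\xi\ge R\delta$, and otherwise the form of $M$ takes the value $-4\delta+o(\delta)$ on $e_1+e_{-1}-e_2-e_{-2}$.

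\emph{The point $s_3$.} Take $c=c_2-\Lambda(\delta+\xi^2)$. Since $c_2\le c_0$, we have $M_{00}\ge c_0\Lambda\delta/(2\kappa)$. Since $\Omega''(2)>0$, we have $M_{\pm2,\pm2}\ge\delta$. Hence $M$ is positive definite on $\{0,\pm2\}$. If $\xi\ge R\delta$, then also $M_{-1,-1}\ge hR\delta$, and $M$ is positive definite on $\{0,-1,\pm2\}$. If $\xi\le R\delta$, then $Q=-16h^2\delta^2+o(\delta^2)$ and $g-c^2/\kappa\ge c_0\Lambda\delta/\kappa$. So \eqref{det5} is negative once $\Lambda\gg R^3$, and the index is one.
\end{proof}

\subsection{The two families}

\begin{theorem}[Wilton ripples of order two]\label{t:wil}
Let $\beta=\beta_W(\kappa)$, and let $\kappa_*$ be the unique solution of $\omega'(2\kappa)=1$ on this curve.
\begin{itemize}
\item[(i)] Small slow ripples are stable if $\kappa\ge\kappa_*$ and unstable if $\kappa<\kappa_*$.
\item[(ii)] Small fast ripples are unstable if $\omega''(\kappa)>0$, and in particular if $\kappa\ge\pi/2$. They are also unstable for all other $\kappa$ outside a set with no accumulation point in $(0,\infty)$.
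\end{itemize}
\end{theorem}

\begin{proof}
If $\kappa\ge\kappa_*$, there is no nontrivial mixed resonance, by Lemmas~\ref{l:list}(b) and~\ref{l:kstar}. Stability of the slow ripples follows from Lemmas~\ref{l:loc} and~\ref{l:six} and reflection. We now give three instability mechanisms.

\emph{Step 1: the ripples are unstable if $\delta F(q)<0$ for small $q>0$.} Fix a small $\xi_1>0$. As $\delta\to0$, the value \eqref{mean} has the sign of $\delta$ at $\xi=|\delta|^{2/3}$ and that of $F$ at $\xi_1$. So it vanishes in between. For that $\xi$, the function $\xi^{-2}(m_+m_--r^2)=-(c-c_1)^2+O(\xi_1)+o(1)$ has two zeros near $c_1$. They are not real, by Lemma~\ref{l:test}(a).

\emph{Step 2: both families are unstable if $F$ changes sign in $(0,1)$.} By Lemma~\ref{l:list}(b), no third mode is resonant at such a point. The coupling is $\hat\eta_2W(\bk_+,\bk_-)+O(\delta^2)$. By \eqref{Wpos} and \eqref{ripple}, Lemma~\ref{l:test}(b) applies.

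If $\kappa<\kappa_*$, then $F(1)=0$ and $F'(1^-)=c_2-c_0>0$. So either $F$ changes sign in $(0,1)$, or it is negative for small $q>0$. Steps 1 and 2 complete (i). Step 1 and Lemma~\ref{l:shape}(b) give the first claim of (ii).

\emph{Step 3: sidebands of the second harmonic.} Let $\delta<0$ and $\kappa\ne\kappa_*$. For $c$ near $c_2$ and $\xi$ comparable to $|\delta|^{1/2}$, eliminate the modes $0,\pm1$ from $M$. The remaining diagonal entries are
\[
\pm(c_2-c)\xi+\tfrac12\Omega''(2)\xi^2+2\delta+O(|\delta|^{3/2}).
\]
They vanish together at a point with $c\to c_2$ and $\xi^2\sim-4\delta/\Omega''(2)$. We compute the off-diagonal entry there, up to $o(\delta^2)$.

The entry $M_{2,-2}$ is $r_1(\kappa)\delta^2$, where $r_1$ is analytic on $(0,\infty)$ because the reduction to five modes is. Eliminating the mode $0$ adds $-\hat\eta_2^2W_2^2/(T_2(g-c_2^2/\kappa))$, where $W_2=T_2^2-4+2T_2c_2/\kappa>0$. Eliminating the modes $\pm1$ adds $4\delta^3/((c_2-c_1)^2\xi^2)$. The total is $r_0(\kappa)\delta^2$, with
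\[
r_0=r_1-\frac{4T^2W_2^2}{T_2W_1^2}\,\frac{\kappa}{c_0^2-c_2^2}-\frac{\Omega''(2)}{(c_2-c_1)^2}.
\]
This function is meromorphic on $(0,\infty)$ and has a pole at $\kappa_*$, so its zeros do not accumulate. Where $r_0\ne0$, Rouch\'e's theorem and Lemma~\ref{l:test}(a) give two nonreal zeros near $c_2$.
\end{proof}

\appendix
\section{The zeros of $F$}\label{app}

In both lemmas to be proved $k_m>1$, so $\beta<\frac13<4/\pi^2$. Put
\[
Y_1=(\pi/2\kappa)^2,\qquad Y_0=g/b>Y_1,\qquad p=1-q^2,\qquad f(p)=F(q)/q^2 .
\]

\begin{lemma}\label{l:rep}
There is a function $\rho$, not almost everywhere zero, such that $(Y-Y_0)\rho(Y)\ge0$ and
\[
f(p)=\int_{Y_1}^\infty K(p,Y)\rho(Y)\,dY,\qquad K=\frac{3Y-p}{\Delta},\qquad\Delta=(Y-p)^2+4Y,\qquad 0\le p\le1 .
\]
\end{lemma}

\begin{proof}
For $k\ge0$ we have $\Omega(k)=k\Phi(k^2)$, where $\Phi(z)=(b(z+Y_0))^{1/2}(\tanh(\kappa\sqrt z)/\sqrt z)^{1/2}$. The second radicand equals $\frac2\kappa\sum_{j\ge0}(z+(2j+1)^2Y_1)^{-1}$, so it maps the upper half-plane into the lower one. Hence $\Phi$ is analytic off $(-\infty,-Y_1]$. At $z=-Y+i0$ the second factor lies in $\R_+\cup(-i\R_+)$. The first lies in $\R_+$ for $Y<Y_0$ and in $i\R_+$ for $Y>Y_0$. Thus $I(Y)=\operatorname{Im}\Phi(-Y+i0)$ satisfies $(Y-Y_0)I\ge0$.

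The singularities of $\Phi$ are integrable, and $\Phi=O(|z|^{1/4})$ on the circles $|z|=(j\pi/\kappa)^2$. Cauchy's formula gives
\[
\Omega(k)=c_0k+\frac1\pi\int_{Y_1}^\infty\frac{k^3}{k^2+Y}\,\frac{I(Y)}Y\,dY .
\]
The second difference of $k^3/(k^2+Y)=k-Y\operatorname{Re}(k+i\sqrt Y)^{-1}$ at $k=1$ with step $q$ is $2q^2YK/(1+Y)$. Take $\rho=2I/(\pi(1+Y))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:unique}]
We have $f(0)=S(2)>0>\Omega''(1)=f(1)$. It suffices to show that $f$ has only one zero and that it is simple. Write $x=Y-p$.

Let $\kappa\le0.7$. Then $Y_1>5$ and $x\ge4$, so $2(x^2-4p)\ge\frac32x^2$ and $x(3Y-p)=3x^2+2xp\ge\frac32\Delta$. Therefore
\[
\partial_Y\frac{K_p}K=\frac3{(3Y-p)^2}-\frac{2(x^2-4p)}{\Delta^2}<0 .
\]
At every zero of $f$, then, $f'=\int\big(K_p/K-(K_p/K)|_{Y=Y_0}\big)K\rho\,dY<0$. The claim follows.

Let $\kappa\ge0.7$. By Lemma~\ref{l:shape}(b), $\kappa<\pi/2$. Since $3b>1/T$, we have $1<Y_1<Y_0<3T^2-1<8$. Put $\Delta_0=(Y_0-p)^2+4Y_0$. Division gives
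\[
\Delta_0K=2Y_0+x+(Y_0-Y)\frac{(3Y+Y_0+4)x+2Y(Y_0-Y)}{x^2+4Y}.
\]
Hence $(\Delta_0K)_{pp}=2(Y_0-Y)E/\Delta^3$, where
\[
E=(3Y+Y_0+4)\,x(x^2-12Y)+2Y(Y_0-Y)(3x^2-4Y).
\]
We claim that $E<0$ for $Y>1$, $Y-1\le x\le Y$ and $1\le Y_0\le8$. The function $E$ is affine in $Y_0$, and $E_{xx}\ge6(Y-1)(Y+5)>0$. So it suffices to check the endpoints. At $x=Y$,
\[
E=Y^2\big(Y_0(7Y-20)-3(Y+4)^2\big),
\]
which is negative for $Y_0=1$ and for $Y_0=8$. At $x=Y-1$ the two values are
\[
-3Y^4-14Y^3-56Y^2+78Y-5\qquad\text{and}\qquad-3Y^4+35Y^3-301Y^2+225Y-12 .
\]
Both are concave, and both are nonpositive with negative slope at $Y=1$. This proves the claim. It follows that $(\Delta_0f)''>0$. A strictly convex function that is positive at $0$ and negative at $1$ has exactly one zero in between, and the zero is simple.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:kstar}]
\emph{The threshold.} Put $z=\tanh^2\kappa$ and $H=\kappa T=\sum_{n\ge0}z^n/(2n+1)$. Since $3b=1/T$,
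\[
c_0^2=H\Big(1-\frac z3\Big),\qquad c_2=\frac12+\frac{4z}{3(1+z)}+\frac{H(1-z)^2}{2(1+z)}=\frac76+\frac{2\kappa}{\sinh4\kappa}-\frac2{3\cosh2\kappa}<\frac76 .
\]
Hence
\[
2(c_2-c_0)\ge2c_2-1-c_0^2=\frac{4z\,(2-H(2-z))}{3(1+z)}.
\]
The function $H(2-z)=2+\sum_{n\ge1}\frac{2n-3}{4n^2-1}z^n$ is convex in $z$. It equals $2$ at $z=0$ and is less than $1.998$ at $\kappa=1.6$. So $c_2>c_0$ for $\kappa\le1.6$. For $\kappa\ge1.6$,
\[
\frac{d(c_2^2)}{d\kappa}<\frac{28}{9\cosh2\kappa}<0.26,\qquad\frac{d(c_0^2)}{d\kappa}>\frac23-\frac{4\kappa}{3\sinh^2\kappa}>0.28 .
\]
This gives the existence and uniqueness of $\kappa_*$.

\emph{The range $\kappa_*\le\kappa\le3.5$.} Here $Y_1>\frac15$ and $2<Y_0=3T^2-1<\frac{20}7$. Also $f(0)=0$ and $f'(0)=(c_0-c_2)/2\ge0$. Subtracting $K(0,Y)=3/(Y+4)$ in Lemma~\ref{l:rep} gives
\[
\frac{f(p)}p=\int_{Y_1}^\infty L(p,Y)\frac{\rho\,dY}{Y+4},\qquad L=\frac{5Y-4-3p}\Delta .
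\]
Fix $p\in(0,1)$. The difference $L(p,Y)-aL(0,Y)$ has the sign of
\[
N_a(Y)=(5Y-4-3p)Y(Y+4)-a(5Y-4)\Delta .
\]
The polynomial $N_1=-p\,(20Y-7Y^2+p(5Y-4))$ is negative at $\frac15$ and at $Y_0$, and $N_0(Y_0)>0$. So $N_a(Y_0)=0$ for some $a\in(0,1)$. For this $a$, the cubic $N_a$ has positive leading coefficient, $N_a(0)>0$, and $N_a(\frac15)\le N_1(\frac15)<0$. Its other two zeros are therefore less than $\frac15$, and on $[Y_1,\infty)$ it has the sign of $Y-Y_0$. We conclude that $f(p)/p>af'(0)\ge0$.

\emph{The range $\kappa\ge3.5$.} Since $\Omega''(1)>0$, it suffices to exclude a zero $q\in(0,1)$. At such a zero, $\Omega(1\pm q)=1\pm vq$ with $0<v<1$. Put $\tau=\coth\kappa q$. By the addition formula,
\[
(1\pm vq)^2(T\tau\pm1)=(\tau\pm T)\Big(T+\frac{q^2}T\pm q\Big(T_2-\frac p{3T}\Big)\Big).
\]
Let $\gamma=q\tau/T\in(q,1)$ and $e=T^2-1<0.004$. The sum of the two equations gives the first identity below, and their difference then gives the second:
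\[
\tfrac p3=e(1-\gamma)+2(1-v)+T^2\gamma(1-v^2),\qquad(1-v^2)(\gamma^2-q^2)=e(1-v\gamma)^2 .
\]
The first shows that $1-v\le p/6\le1-q$. It also gives $(\frac13-e)p\le(\frac{12}{11}+T^2)(1-v^2)$, so that $1-v^2\ge p/7$. With $\mu=(q\sinh\kappa/\sinh\kappa q)^2$ we have $\gamma^2-q^2=e(\mu-\gamma^2)$, and the second identity becomes
\[
\mu-1=\frac{(v-\gamma)^2}{1-v^2}\le\frac{7(1-q)^2}p=\frac{7p}{(1+q)^2}\le\frac{7p}{4-3p}.
\]
On the other hand, $\log(\sinh y/y)$ is concave in $y^2$, so $\log\mu\ge(\kappa T-1)p\ge\frac52p$. Thus
\[
(4-3p)(\mu-1)/p\ge(4-3p)\big(\tfrac52+3p+2p^2\big)\ge\tfrac{15}2,
\]
a contradiction.
\end{proof}

\end{document}
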